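\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\normalsize\scshape\center}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\scshape\center}{\thesubsection}{1em}{}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}

\begin{document}
\title{\textbf{\normalsize THE ENUMERATION OF CHORDAL DIAGRAMS BY TERMINAL CHORDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\allowdisplaybreaks

\begin{abstract}
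We give an exact formula for the number of connected chord diagrams with chordal intersection graph, $n$ chords, and any given number of terminal chords. The proof cuts diagrams along cliques and reduces the resulting infinite system to a single tree-like functional equation, which we solve. Summing over the number of terminal chords gives the square of a Catalan number, as conjectured by Nabergall. Weighting each terminal chord by $t$ produces a phase transition at $t=1$, and we determine the asymptotics for every $t\geqslant 0$. In particular, the number of chordal diagrams with one terminal chord has order $(4e^{4\mathsf{G}/\pi})^{n}/(n^{3}\log^{2}n)$, where $\mathsf{G}$ is Catalan's constant, while the class of all chordal diagrams has growth rate $(3+4/\pi)^{2}$. Neither class has a D-finite generating function. We finish by proving Nabergall's conjectures on triangle-free and bipartite diagrams, which relate them to semi-Baxter permutations, Baxter permutations, and Hamiltonian cubic maps.
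\end{abstract}

\section{Introduction}

Draw a perfect matching of $\{1,\ldots,2n\}$ as $n$ arcs above a line. The result is a chord diagram of size $n$, and the crossings between its chords define its intersection graph. A natural way to obtain a class of diagrams is to impose a condition on this graph, but few such classes have been counted. Edgeless graphs give the Catalan numbers $C_{n}=\frac{1}{n+1}\binom{2n}{n}$, trees give the numbers of ternary trees \cite{DP}, and graphs of bounded clique number give walks in Weyl chambers \cite{CDDSY}. Further classes, mostly defined by forbidding subdiagrams with three chords, were studied by Jel\'{i}nek \cite{Jel} and by Bloom and Elizalde \cite{BE}.

Quantum field theory has supplied a statistic by which to refine these questions. A chord is terminal if no chord crosses it on the right. Marie and Yeats \cite{MY} found that terminal chords govern the series solution of a Dyson--Schwinger equation, and they were subsequently studied asymptotically by Courtiel and Yeats \cite{CY} and bijectively by Courtiel, Yeats, and Zeilberger \cite{CYZ}. Nabergall \cite{Nab} placed the equation of Marie and Yeats in a family of tree-like equations. One member of this family, the divided power equation
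\begin{align}
\label{tree_eq}
G(z,y)=z\,L\left(\frac{1}{1-G(z,y)}\right),\qquad L(y^{n})=\sum_{i=0}^{n}\kappa_{i}\,y^{n+1-i},
\end{align}
is solved by a weighted sum over connected diagrams that avoid one of the two drawings of each cycle. This led him to consider the classical graph classes defined by forbidding cycles, with the diagrams required to be either connected or 1-terminal, that is, to have exactly one terminal chord. In \cite[Section 7.3]{Nab} he conjectured seven counting formulas. Three of them concern trees and bottom-cycle-free diagrams and have algebraic generating functions; for these classes we refer to his thesis \cite{Thesis}. The other four have transcendental generating functions and concern chordal, triangle-free, and bipartite diagrams. We prove all four. To our knowledge no proofs have appeared before, although the two bipartite statements are close to known facts about planar maps.

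Most of the paper is about chordal diagrams, those whose intersection graph has no induced cycle of length at least four. The conjecture, suitably indexed, is that $C_{n-1}^{2}$ connected diagrams of size $n$ are chordal. The class has infinitely many forbidden subdiagrams and contains arbitrarily large cliques, so the tableau methods available for bounded clique number do not apply. We determine not only its size but the entire distribution of terminal chords, for which no formula was proposed in \cite{Nab}. Let $\tau(D)$ be the number of terminal chords of $D$ and set
\begin{align*}
h_{n}(t)=\sum_{D}t^{\tau(D)-1},\qquad H(z)=\sum_{n\geqslant 1}h_{n}(t)z^{n},
\end{align*}
where $D$ ranges over the connected chordal diagrams of size $n$. Our main result, Theorem~\ref{main_thm}, states that
\begin{align*}
h_{n}(t)=\frac{1}{(t-1)(2n-1)^{2}}\,[\theta^{n}]\exp\Bigg(-(2n-1)\sum_{k\geqslant 1}\Pi_{k}(1)\,\Pi_{k}(1-t)\frac{\theta^{k}}{k}\Bigg),
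\end{align*}
where
\begin{align}
\label{pi_eq}
\Pi_{k}(\sigma)=\sum_{j=1}^{k}\binom{2k-j-1}{k-1}\sigma^{j}.
\end{align}

The proof occupies Sections~\ref{frag_sec} through \ref{sol_sec}. In Section~\ref{frag_sec} we cut chordal diagrams into fragments along cliques. That the separators of a circle graph can be found by slicing its diagram is an idea of Kloks \cite{Kloks}. The structural fact we add is that every nontrivial fragment has a permitted cut and that all its permitted cuts are compatible, so an alternating sum over sets of cuts vanishes. In Section~\ref{eq_sec} this yields a nonlinear equation in two catalytic variables, which we eliminate using the factorization of Spitzer \cite{Spitzer} and Gessel \cite{Gessel} from the theory of lattice paths. What remains is, unexpectedly, equation (\ref{tree_eq}) itself, with the $\kappa_{i}$ multiples of Catalan numbers. We solve it for arbitrary $\kappa_{1},\kappa_{2},\ldots$ in Section~\ref{sol_sec}.

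In Section~\ref{asym_sec} we show that the subexponential factor of $h_{n}(t)$ is $n^{-3}\log^{-2}n$ for $0\leqslant t<1$, $n^{-3}$ for $t=1$, and $n^{-5/2}$ for $t>1$. These are the three regimes discovered by Bousquet-M\'{e}lou and Courtiel \cite{BMC} for planar maps with a spanning forest. We deduce the growth rates stated in the abstract, and we show that a fraction $1/2-1/\pi$ of the chords of a typical connected chordal diagram are terminal.

Section~\ref{other_sec} is independent of the chordal results. There we express 1-terminality as a local condition on a lattice walk and use this to show that 1-terminal triangle-free and bipartite diagrams are counted by the semi-Baxter and Baxter numbers, respectively. We also count connected bipartite diagrams.

\section{Chord diagrams and their fragments}
\label{frag_sec}

We follow the terminology of \cite{Nab}. The \emph{source} and \emph{sink} of a chord are its left and right endpoints, and a chord \emph{covers} whatever lies strictly between them.

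\begin{definition}[Right neighbor, terminal chord, chordal diagram]
A chord $(a',b')$ is a {\em right neighbor} of $(a,b)$ if $a<a'<b<b'$, and in that case the two chords {\em cross}. A chord with no right neighbor is {\em terminal}. A {\em hole} in a graph is an induced cycle of length at least four, and a graph without holes is {\em chordal}. Graph-theoretic terms applied to a diagram refer to its undirected intersection graph.
\end{definition}

A set of chords is a clique exactly when all its sources precede all its sinks and the sinks appear in the same order as the sources. We will also use the standard fact that gluing chordal graphs along cliques produces a chordal graph.

The pieces of our decomposition are intervals of a diagram with the property that the chords leaving the interval form a clique. It is convenient to define them intrinsically.

\begin{definition}[Fragment]
Consider a finite row of points, some of which are matched in pairs by chords. The unmatched points are called {\em legs}. Form a graph on the chords and legs by joining chords that cross, joining each chord to the legs it covers, and joining every two legs. A {\em fragment of type $(r,l)\neq(0,0)$} is such a configuration with $r+l$ legs whose graph is connected and chordal. Its first $r$ legs are called {\em outgoing} and its last $l$ legs {\em incoming}, and it is {\em mixed} if $r,l\geqslant 1$. A chord of a fragment is {\em terminal} if it has no right neighbor and covers no outgoing leg. A fragment $X$ with $p$ points and $k$ terminal chords has weight $\wt(X)=x^{p}t^{k}$.
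\end{definition}

One should picture an outgoing leg as the source of a chord ending far to the right, and an incoming leg as the sink of a chord starting far to the left. Let $Y_{r,l}\in\Q[t][[x]]$ be the total weight of the fragments of type $(r,l)$, and put $Y_{0,0}=1$. The chord through the last point of a diagram is terminal, and erasing that point turns connected chordal diagrams bijectively into fragments of type $(1,0)$. Hence
\begin{align}
\label{HY_eq}
H(x^{2})=xY_{1,0}.
\end{align}

\begin{definition}[Good gap]
A {\em gap} of a fragment is the space between two consecutive points. It is {\em good} if the chords covering it, together with all the legs, form a clique.
\end{definition}

The next lemma is the reason that chordal diagrams can be counted.

\begin{lemma}
\label{gap_lem}
Every fragment with at least two points has a good gap. Moreover, the legs and all the chords that cover at least one good gap form a clique.
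\end{lemma}
\begin{proof}
We start with the second statement. Two chords that each cover a good gap both cover every leg, so they cross or nest. If they nested, the outer one would cover a good gap lying under the inner one, which would force them to cross.

For the first statement, let $e$ be the last leg. If the first point is a leg, or is the source of a chord covering $e$, then the first gap is good. Otherwise the first point is the source of a chord $c$ lying entirely to the left of $e$. Among the chords lying entirely to the left of $e$, let $A$ be the connected component containing $c$, and let $g$ be the gap just after the last endpoint of $A$. Since $A$ is connected and contains the first point, every point to the left of $g$ that is not an endpoint of $A$ is covered by a chord of $A$. Thus a chord $d$ covering $g$ crosses a chord of $A$, and since $d\notin A$ it must cover $e$.

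Let $N$ consist of the chords covering $g$ and the legs to the left of $g$. Every member of $N$ is adjacent to $e$ and to some chord of $A$, while $e$ has no neighbor in $A$. If two members of $N$ were nonadjacent, a shortest path between them with interior in $A$ would form a hole with $e$. So $N$ is a clique. Finally, a chord covering $g$ covers $e$ and therefore covers every leg to the right of $g$. Hence $g$ is good.
\end{proof}

Let $\Gamma$ be a set of good gaps of a fragment $X$. \emph{Cutting} $X$ at $\Gamma$ divides its points into consecutive pieces $X_{1},\ldots,X_{m}$, where $m=|\Gamma|+1$. Each chord covering a gap of $\Gamma$ is called a \emph{cut chord}; we erase it, making its source an outgoing leg and its sink an incoming leg. The old legs keep their directions.

\begin{lemma}
\label{cut_lem}
Fix $(r,l)\neq(0,0)$. Cutting is a bijection from the pairs $(X,\Gamma)$ with $X$ of type $(r,l)$ to the sequences $(X_{1},\ldots,X_{m})$ of fragments such that, for some $j\geqslant 0$,
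\begin{enumerate}
\item[(i)] the legs of $X_{1},\ldots,X_{m}$, read from left to right, are $r+j$ outgoing legs followed by $l+j$ incoming legs;
\item[(ii)] if some $X_{i}$ is mixed, with $\alpha$ legs in the pieces before it and $\beta$ legs in the pieces after it, then $j\leqslant\alpha+\beta$.
\end{enumerate}
We have $\wt(X)=t\prod_{i}\wt(X_{i})$ if $r=0$ and the last point of $X$ belongs to a cut chord, and $\wt(X)=\prod_{i}\wt(X_{i})$ otherwise.
\end{lemma}
\begin{proof}
Let $j$ be the number of cut chords. By Lemma~\ref{gap_lem} they form a clique together with the legs of $X$. This gives (i) and shows that the $i$th cut chord joins the $i$th new leg from the left to the $(j+1-i)$th from the right. By (i) at most one piece is mixed, and these two legs lie in a common piece exactly when there is a mixed piece and $\alpha<i<j+1-\beta$. So (ii) says precisely that each cut chord has its ends in different pieces.

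The graph of $X$ is obtained from the above clique by gluing on the graphs of the pieces along their legs. It is therefore connected and chordal if and only if every piece has a leg and is connected and chordal. Thus the pieces are fragments. Conversely, given a sequence satisfying (i) and (ii), joining the first $j$ legs to the last $j$ legs in order produces a fragment in which the gaps between pieces are good, and this inverts the cutting.

A chord that is not cut is terminal in $X$ if and only if it is terminal in its piece. Every cut chord but the last has a right neighbor, and the last one, $c$, covers an outgoing leg if $r\geqslant 1$. Suppose $r=0$. The sink of $c$ is the last leg of $X_{m}$. If it is the last point, then $c$ is terminal. If it is not, then some chord of $X_{m}$ covers it, since $X_{m}$ is connected, and that chord is a right neighbor of $c$.
\end{proof}

\section{From decomposition to tree-like equation}
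\label{eq_sec}

From now on we write $s=1-t$ and $C(\xi)=\sum_{n\geqslant 0}C_{n}\xi^{n}$. Unless stated otherwise, the series in this section are power series in $x$ whose coefficients are Laurent polynomials over $\Q[t]$ in the other variables. The operator $[u^{\geqslant}]$ keeps the terms with a nonnegative power of $u$, and $[u^{>}]$ and $[u^{<}]$ are defined similarly.

\subsection{An equation in two catalytic variables}

Set
\begin{align*}
Y(u,v)=\sum_{r,l\geqslant 0}Y_{r,l}u^{r}v^{l},\qquad P(u)=Y(u,0),\qquad Q(v)=Y(0,v).
\end{align*}
All three series are congruent to $1$ modulo $x$, so we may define
\begin{align*}
K(u,v)=\frac{Y(u,v)}{P(u)Q(v)},\qquad f(u)=\frac{P(u)}{uQ(1/u)},\qquad g(v)=\frac{Q(v)}{vP(1/v)}.
\end{align*}
Note that $K(u,0)=K(0,v)=1$ and $g(1/u)=1/f(u)$. Let $p_{\alpha}=[u^{\alpha}]\,1/P(u)$ and $q_{\beta}=[v^{\beta}]\,1/Q(v)$.

\begin{proposition}
\label{catalytic_prop}
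For $r,l\geqslant 0$ not both zero,
\begin{align}
\label{catalytic_eq}
[u^{r}v^{l}]\left(K-\frac{1}{P(u)}-\frac{1}{Q(v)}-f(u)g(v)K\right)=
\begin{cases}
x\,\delta_{r,1}\delta_{l,0}&\textrm{if } r\geqslant 1,\\[2pt]
x\,\delta_{l,1}-sx\sum_{\alpha\geqslant 0}p_{\alpha}Y_{1,l+\alpha}&\textrm{if } r=0.
\end{cases}
\end{align}
\end{proposition}
\begin{proof}
Let $E_{r,l}$ be the sum of $(-1)^{m-1}\prod_{i}\wt(X_{i})$ over the sequences of Lemma~\ref{cut_lem}. We show that both sides equal $E_{r,l}$.

By Lemma~\ref{gap_lem}, the sum of $(-1)^{|\Gamma|}$ over all sets of good gaps of $X$ is $1$ if $X$ is a single point and $0$ otherwise. With Lemma~\ref{cut_lem} this shows that $E_{r,l}$ equals the right side when $r\geqslant 1$. When $r=0$ it gives $E_{0,l}+(t-1)E^{*}_{l}=x\delta_{l,1}$, where $E_{l}^{*}$ is the part of $E_{0,l}$ in which the last point of $X$ belongs to a cut chord $c$. For such a pair $(X,\Gamma)$ the last gap is covered only by $c$, so it is good. Adding it to $\Gamma$ or removing it cancels all terms of $E_{l}^{*}$ except those in which it is the only member of $\Gamma$ covered by $c$.

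In a surviving term $X_{m}$ is a single point and $X_{m-1}$ contains the source of $c$, which is the last outgoing leg. So $X_{m-1}$ contains all the incoming legs but the last, including the sinks of the other cut chords, and hence contains none of their sources. It follows that $X_{m-1}$ has type $(1,l+\alpha)$ with $\alpha=j-1$, and that it is preceded by pieces having $\alpha$ legs in total, all outgoing. Every sequence of this form survives. Thus $E_{l}^{*}=-x\sum_{\alpha}p_{\alpha}Y_{1,l+\alpha}$, and $E_{0,l}$ also equals the right side.

For the left side we use $E_{r+1,l+1}=0$ and compute $E_{r,l}-E_{r+1,l+1}$. Mixed fragments have generating function $M=Y-P-Q+1$. The sequences with $j=0$ always satisfy (ii), so they contribute the coefficient of $u^{r}v^{l}$ in
\begin{align*}
1-\frac{1}{P(u)}\,(1-M)\,\frac{1}{Q(v)}=1+K-\frac{1}{P(u)}-\frac{1}{Q(v)}.
\end{align*}
A sequence satisfying (i) for $(r,l)$ with $j\geqslant 1$ satisfies it for $(r+1,l+1)$ with $j-1$, and conversely. It is counted by both sums or by neither unless it has a mixed piece and $j=\alpha+\beta+1$. In that case it is counted only by $E_{r+1,l+1}$, and its mixed piece has type $(r+1+\beta,\,l+1+\alpha)$. These sequences contribute
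\begin{align*}
-\sum_{\alpha,\beta\geqslant 0}p_{\alpha}q_{\beta}Y_{r+1+\beta,\,l+1+\alpha}=-[u^{r}v^{l}]\frac{Y(u,v)}{uv\,Q(1/u)P(1/v)}=-[u^{r}v^{l}]\,fgK,
\end{align*}
as required.
\end{proof}

Equation (\ref{catalytic_eq}) is nonlinear, but it becomes linear in $K$ if we treat $P$ and $Q$ as known. On series with no negative powers of $u$ or $v$, define the commuting operators
\begin{align*}
T_{f}\,h=[u^{\geqslant}](fh),\qquad T_{g}\,h=[v^{\geqslant}](gh).
\end{align*}
Since $f\equiv 1/u$ modulo $x$, the operator $T_{f}$ lowers degrees modulo $x$, and therefore $T_{f}^{n}h\to 0$ in the $x$-adic topology for every $h$. The same holds for $T_{g}$. In particular the series
\begin{align*}
A(\xi)=\sum_{n\geqslant 0}a_{n}\xi^{n},\quad a_{n}=[u^{0}]\,T_{f}^{n}1,\qquad\qquad B(\xi)=\sum_{n\geqslant 0}b_{n}\xi^{n},\quad b_{n}=[v^{0}]\,T_{g}^{n}1
\end{align*}
belong to $\Q[t][\xi][[x]]$ and are congruent to $1$ modulo $x$.

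\begin{lemma}
\label{linear_lem}
We have $Y_{1,0}=x\sum_{n}a_{n}b_{n}$ and
\begin{align}
\label{boundary_eq}
\frac{1-1/P(u)}{u}=xB(T_{f})\,1,\qquad\frac{1-1/Q(v)}{v}=xA(T_{g})\big(1-sxT_{g}A(T_{g})\big)\,1.
\end{align}
\end{lemma}
\begin{proof}
Put $N=(K-1/P(u))/u=(Y-Q)/(uPQ)$, which has no negative powers. Since $fg/P(u)$ has only negative powers of $u$, the equations (\ref{catalytic_eq}) with $r\geqslant 1$ read $N=x+T_{f}T_{g}N$. Therefore
\begin{align*}
N(u,v)=x\sum_{n\geqslant 0}(T_{f}^{n}1)(T_{g}^{n}1).
\end{align*}
Setting $u=v=0$ gives the formula for $Y_{1,0}$, and setting $v=0$ gives the first equation of (\ref{boundary_eq}). Setting $u=0$ gives $\sum_{l}Y_{1,l}v^{l}=xQ(v)\cdot A(T_{g})1$.

In the same way, the equations with $l\geqslant 1$ say that $\bar N=(K-1/Q(v))/v$ satisfies $\bar N=S+T_{f}T_{g}\bar N$, where
\begin{align*}
S(v)=x-sx\,[v^{\geqslant}]\frac{\sum_{l}Y_{1,l}v^{l}}{vP(1/v)}=x\big(1-sxT_{g}A(T_{g})\big)\,1.
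\end{align*}
So $\bar N=\sum_{n}(T_{f}^{n}1)(T_{g}^{n}S)$, and setting $u=0$ gives the second equation.
\end{proof}

\subsection{Eliminating the catalytic variables}

We next remove $P$ and $Q$ from (\ref{boundary_eq}). The following lemma uses nothing about them except that they are congruent to $1$ modulo $x$ and satisfy $P(0)=Q(0)=1$. It therefore remains true after exchanging $(P,f,A)$ with $(Q,g,B)$.

\begin{lemma}
\label{wh_lem}
If $(1-1/P(u))/u=\Phi(T_{f})\,1$ for some $\Phi\in\Q[t][\xi][[x]]$, then
\begin{align*}
1-\frac{1}{A(\xi)}=[\xi^{>}]\,\frac{\xi A(\xi)\,\Phi(1/\xi)}{B(1/\xi)}.
\end{align*}
\end{lemma}
\begin{proof}
In $\Q[t][u,u^{-1}][[x,\xi]]$ we factor $1-\xi f=\varphi_{+}\varphi_{-}$, where
\begin{align*}
\varphi_{+}=\exp\Big(-\sum_{k\geqslant 1}\frac{\xi^{k}}{k}[u^{\geqslant}]f^{k}\Big),\qquad\varphi_{-}=\exp\Big(-\sum_{k\geqslant 1}\frac{\xi^{k}}{k}[u^{<}]f^{k}\Big).
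\end{align*}
For $h\in\Q[t][u][[x]]$, the series $\hat h=\sum_{n}\xi^{n}T_{f}^{n}h$ is the unique one with no negative powers of $u$ such that $[u^{\geqslant}](1-\xi f)\hat h=h$. Define
\begin{align*}
\mathcal{R}h=-[u^{-1}](1-\xi f)\hat h=\sum_{n\geqslant 0}\xi^{n+1}[u^{-1}]\,fT_{f}^{n}h.
\end{align*}
The second expression shows that $\mathcal{R}(T_{f}^{k}h)=[\xi^{>}]\,\xi^{-k}\mathcal{R}h$.

We evaluate $\mathcal{R}$ on two series. For $h=1$ we have $\hat h=1/\varphi_{+}$, whence
\begin{align}
\label{spitzer_eq}
A(\xi)=\frac{1}{\varphi_{+}|_{u=0}}=\exp\Big(\sum_{k\geqslant 1}\frac{\xi^{k}}{k}[u^{0}]f^{k}\Big),\qquad\mathcal{R}1=-[u^{-1}]\varphi_{-}=\sum_{k\geqslant 1}\frac{\xi^{k}}{k}[u^{-1}]f^{k}.
\end{align}
For $h=(1-1/P)/u$ we have $\hat h=\big(1/(A\varphi_{+})-1/P\big)/u$, because this series has no negative powers of $u$ and its product with $1-\xi f$ is
\begin{align*}
\frac{\varphi_{-}}{uA}-\frac{1}{uP(u)}+\frac{\xi}{u^{2}Q(1/u)}.
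\end{align*}
So $\mathcal{R}h=1-1/A$. Applying $\mathcal{R}$ to the hypothesis now gives $1-1/A=[\xi^{>}]\,\Phi(1/\xi)\,\mathcal{R}1$. As $\Phi(1/\xi)$ has no positive powers of $\xi$, it remains to prove that
\begin{align}
\label{inverse_eq}
\mathcal{R}1=[\xi^{>}]\,\frac{\xi A(\xi)}{B(1/\xi)}.
\end{align}

Since $1/f\equiv u$ modulo $x$, the substitution $\xi=1/f(u)$ has an inverse $u=w(\xi)$ in $\Q[t][\xi,\xi^{-1}][[x]]$, with $w\equiv\xi$ modulo $x$. Formal residues are invariant under this substitution. For every integer $k\neq 0$ we obtain
\begin{align*}
[\xi^{k}]\,w=\frac{1}{k}\Res\,\xi^{-k}dw=\frac{1}{k}[u^{-1}]f^{k},\qquad[\xi^{k}]\log\frac{w}{\xi}=\frac{1}{k}\Res\,\xi^{-k}\frac{dw}{w}=\frac{1}{k}[u^{0}]f^{k}.
\end{align*}
In the variable $u$, the series $\log(w/\xi)$ is $\lambda=\log P(u)-\log Q(1/u)$, so its constant term in $\xi$ is $\Res\lambda\,(du/u-d\lambda)=0$. Now use (\ref{spitzer_eq}), its analogue for $B$, and $[u^{0}]f^{-k}=[v^{0}]g^{k}$. The first formula above says that $[\xi^{>}]w=\mathcal{R}1$ and the second that $w=\xi A(\xi)/B(1/\xi)$. This proves (\ref{inverse_eq}).
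\end{proof}

For a power series $\kappa(\xi)=\sum_{i}\kappa_{i}\xi^{i}$, the tree-like equation (\ref{tree_eq}) can be written as
\begin{align}
\label{tree2_eq}
G=zy\,[y^{\geqslant}]\frac{\kappa(1/y)}{1-G},
\end{align}
and it determines the coefficients of $G$ in $z$ one at a time as polynomials in $y$.

\begin{theorem}
\label{reduction_thm}
Let $G$ solve (\ref{tree2_eq}) with $\kappa(\xi)=1-s\,\xi C(\xi)$. Then
\begin{align*}
H(z)=z\sum_{n\geqslant 0}C_{n}\,[y^{n}]\frac{1}{1-G(z,y)}.
\end{align*}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{wh_lem} to the first equation of (\ref{boundary_eq}), with $\Phi=xB$. The factors $B(1/\xi)$ cancel and leave $1-1/A=x\xi A$, so $A(\xi)=C(x\xi)$. The second equation of (\ref{boundary_eq}) then has $\Phi(\xi)=xA(\xi)\kappa(x\xi)$, and the symmetric form of the lemma gives
\begin{align*}
1-\frac{1}{B(\xi)}=x\xi\,[\xi^{\geqslant}]\,\kappa(x/\xi)B(\xi).
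\end{align*}
Thus $G(x^{2},y)=1-1/B(xy)$. By (\ref{HY_eq}) and Lemma~\ref{linear_lem} we have $H(x^{2})=x^{2}\sum_{n}C_{n}x^{n}b_{n}$, which is the stated formula.
\end{proof}

At $t=1$ we have $\kappa=1$, so $1/(1-G)=C(zy)$. This already settles the chordal conjecture.

\begin{corollary}
\label{catalan_cor}
There are $C_{n-1}^{2}$ connected chordal diagrams of size $n$.
\end{corollary}

\section{The generating function solution}
\label{sol_sec}

We can now state the main result. Recall the polynomials $\Pi_{k}$ from (\ref{pi_eq}), and note that $\Pi_{k}(1)=\binom{2k-1}{k}$.

\begin{theorem}
\label{main_thm}
Let
\begin{align*}
W_{t}(\theta)=\exp\Bigg(\sum_{k\geqslant 1}\binom{2k-1}{k}\Pi_{k}(1-t)\frac{\theta^{k}}{k}\Bigg)
\end{align*}
and let $\theta(z)=z+O(z^{2})$ be the solution of $\theta\,W_{t}(\theta)^{2}=z$. Then
\begin{align}
\label{main_eq}
1+(1-t)\sum_{n\geqslant 1}(2n-1)h_{n}(t)z^{n}=W_{t}(\theta(z)).
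\end{align}
Equivalently, as polynomials in $t$,
\begin{align}
\label{coeff_eq}
h_{n}(t)=\frac{[\theta^{n}]\,W_{t}(\theta)^{1-2n}}{(t-1)(2n-1)^{2}}.
\end{align}
\end{theorem}

The first five polynomials are
\begin{align*}
1,\qquad 1,\qquad 3+t,\qquad 14+10t+t^{2},\qquad 83+90t+22t^{2}+t^{3},
\end{align*}
and the numbers $h_{n}(0)$ of 1-terminal chordal diagrams begin $1,1,3,14,83,571$. The series $\theta W_{t}'/W_{t}$ is a Hadamard product of two algebraic series, hence D-finite, so the theorem implies that $H$ is differentially algebraic.

We deduce the theorem from a solution of (\ref{tree2_eq}) for arbitrary $\kappa$. The change of variable in the proof is the usual one from the one-cut solution of Tutte's equations for planar maps.

\begin{proposition}
\label{solve_prop}
Let $\kappa(\xi)=\exp\big(-\sum_{k\geqslant 1}\ell_{k}\xi^{k}\big)$ have coefficients in a commutative $\Q$-algebra $\mathbb{K}$, and let $G$ solve (\ref{tree2_eq}). Define
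\begin{align*}
W=\exp\Bigg(\sum_{k\geqslant 1}\binom{2k-1}{k}\ell_{k}\theta^{k}\Bigg),\qquad J(z)=1+z\,[y^{-1}]\frac{\kappa(1/y)}{1-G},
\end{align*}
where $\theta W^{2}=z$. Then $J-2zJ'=W$.
\end{proposition}
\begin{proof}
We work in $\mathbb{K}((\eta))[[z]]$ and will eventually put $\eta=zy$. Let $\sigma=C(\eta/W^{2})$ and $\tilde\sigma=\sigma/(\sigma-1)$. The Catalan equation gives
\begin{align*}
\sigma+\tilde\sigma=\sigma\tilde\sigma=W^{2}/\eta.
\end{align*}
If $p+\tilde p=1$, then $\sum_{i=0}^{k-1}\binom{k-1+i}{i}(p^{i}\tilde p^{\,k}+\tilde p^{\,i}p^{k})=1$, as one sees by tossing a biased coin until one side has come up $k$ times. With $p=1/\sigma$ and $\tilde p=1/\tilde\sigma$ this polynomial identity becomes $\Pi_{k}(\sigma)+\Pi_{k}(\tilde\sigma)=(\sigma\tilde\sigma)^{k}$. Hence the series
\begin{align*}
V(\sigma)=\exp\Big(\sum_{k\geqslant 1}\ell_{k}\theta^{k}\,\Pi_{k}(\sigma)\Big)
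\end{align*}
satisfies $V(1)=W$ and $V(\sigma)V(\tilde\sigma)=1/\kappa(z/\eta)$. Put $\omega=\sigma V(\sigma)/W$ and $\tilde\omega=\tilde\sigma V(\tilde\sigma)/W$. Then $\omega\in 1+\eta\,\mathbb{K}[[\eta,z]]$ and $\eta\,\kappa(z/\eta)\,\omega\tilde\omega=1$, so
\begin{align}
\label{polar_eq}
\kappa(z/\eta)\,\omega+\frac{1}{\eta\omega}=\kappa(z/\eta)\,(\omega+\tilde\omega).
\end{align}

The power sums $e_{j}=\sigma^{j}+\tilde\sigma^{j}$ are polynomials in $e=W^{2}/\eta$. We have $e_{1}=e$ and $e_{2}=e^{2}-2e$, and $e_{j}=e(e_{j-1}-e_{j-2})$ is divisible by $e^{2}$ for $j\geqslant 3$. It follows that the right side of (\ref{polar_eq}) has only negative powers of $\eta$ and that its coefficient of $\eta^{-1}$ is $W(1-2U)$, where
\begin{align*}
U=V'(0)=\sum_{k\geqslant 1}\binom{2k-2}{k-1}\ell_{k}\theta^{k}.
\end{align*}
The nonnegative part of (\ref{polar_eq}) therefore reads $1-1/\omega=\eta\,[\eta^{\geqslant}]\,\kappa(z/\eta)\,\omega$, which means that $G=1-1/\omega$ at $\eta=zy$. The coefficient of $\eta^{-1}$ in (\ref{polar_eq}) then gives $J=W(1-2U)$.

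Finally, let $\partial=\theta\,d/d\theta$ and $\Lambda=\partial\log W$. Since $k\binom{2k-1}{k}=(2k-1)\binom{2k-2}{k-1}$, we have $\Lambda=2\,\partial U-U$, and so
\begin{align*}
\partial J=W\big(\Lambda(1-2U)-2\,\partial U\big)=-WU(1+2\Lambda).
\end{align*}
As $\partial\log z=1+2\Lambda$, this says $zJ'=-WU$. Therefore $J-2zJ'=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Take $\kappa(\xi)=1-s\,\xi C(\xi)$. Lagrange inversion gives $[\xi^{k}](\xi C(\xi))^{j}=\frac{j}{k}\binom{2k-j-1}{k-1}$, so $\ell_{k}=\Pi_{k}(s)/k$ and $W=W_{t}$. Since $\kappa(1/y)=1-s\sum_{n}C_{n}y^{-n-1}$, Theorem~\ref{reduction_thm} says that $J=1-sH$. Now (\ref{main_eq}) is Proposition~\ref{solve_prop}. A second Lagrange inversion yields
\begin{align*}
[z^{n}]\,W_{t}(\theta(z))=\frac{1}{n}[\theta^{n-1}]\,W_{t}'\,W_{t}^{-2n}=\frac{1}{1-2n}[\theta^{n}]\,W_{t}^{1-2n},
\end{align*}
which gives (\ref{coeff_eq}).
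\end{proof}

\section{A phase transition for terminal chords}
\label{asym_sec}

In this section $t$ is a nonnegative real number, $\kappa_{t}(\xi)=1-(1-t)\xi C(\xi)$, and $Z_{t}(\theta)=\theta W_{t}(\theta)^{2}$. From $\binom{2k}{k}=\frac{2}{\pi}\int_{0}^{\pi/2}(4\sin^{2}\psi)^{k}d\psi$ we obtain
\begin{align}
\label{integral_eq}
\log Z_{t}(\theta)=\log\theta-\frac{2}{\pi}\int_{0}^{\pi/2}\log\kappa_{t}(4\theta\sin^{2}\psi)\,d\psi,
\end{align}
which extends $Z_{t}$ to $0<\theta\leqslant 1/16$. Define $\mu(t)$ by $1/\mu(t)=\max_{0<\theta\leqslant 1/16}Z_{t}(\theta)$.

\begin{theorem}
\label{asym_thm}
As $n\to\infty$,
\begin{align*}
h_{n}(t)\sim\begin{cases}
\dfrac{2\pi(1+t)}{(1-t)^{2}\sqrt{\mu(t)}}\,\dfrac{\mu(t)^{n}}{n^{3}\log^{2}n}&\textrm{if } 0\leqslant t<1,\\[12pt]
\dfrac{1}{16\pi}\,\dfrac{16^{n}}{n^{3}}&\textrm{if } t=1,\\[10pt]
\gamma(t)\,\dfrac{\mu(t)^{n}}{n^{5/2}}&\textrm{if } t>1,
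\end{cases}
\end{align*}
where $\gamma(t)>0$. For $0\leqslant t\leqslant 1$,
\begin{align}
\label{mu_eq}
\mu(t)=16\exp\left(\frac{4}{\pi}\int_{0}^{\pi/4}\log\big(\cos^{2}\psi+t\sin^{2}\psi\big)\,d\psi\right).
\end{align}
\end{theorem}
\begin{proof}
The case $t=1$ follows from Corollary~\ref{catalan_cor} and Stirling's formula.

Suppose $0\leqslant t<1$, put $b=(1-t)/(1+t)\in(0,1]$, and drop the subscript $t$. We have $\kappa(\xi)=(1+b\sqrt{1-4\xi})/(1+b)$, so differentiating (\ref{integral_eq}) gives
\begin{align}
\label{theta_eq}
\Theta(\theta):=\frac{\theta Z'(\theta)}{Z(\theta)}=\frac{1}{2}+\frac{1}{\pi}\int_{0}^{\pi/2}\left(\frac{b}{r}+\frac{1-b^{2}}{1+br}\right)d\psi,\qquad r=\sqrt{1-16\theta\sin^{2}\psi}.
\end{align}
Thus $\Theta$ is analytic on $\mathbb{C}\setminus[1/16,\infty)$ and satisfies $\operatorname{Re}\Theta\geqslant 1/2$. It extends continuously to each side of the cut, apart from a logarithmic singularity at $1/16$. Consequently $W$ is analytic and nonzero on the slit plane and continuous up to its boundary, and $|Z(\theta)|/|\theta|^{1/2}$ is nondecreasing along every ray from the origin. In particular $\mu=1/Z(1/16)$, which is (\ref{mu_eq}).

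In Cauchy's formula for (\ref{coeff_eq}) we integrate $WZ^{-n}\,d\theta/\theta$. Since $|WZ^{-n}|=|Z|^{1/2-n}|\theta|^{-1/2}$ tends uniformly to zero at infinity, we may wrap the contour around the cut. On the upper side, at $\theta=(1+\varepsilon)/16$, the complete elliptic integral has the classical expansion
\begin{align*}
\int_{0}^{\pi/2}\frac{d\psi}{r}=\frac{1}{2}\log\frac{16}{\varepsilon}+\frac{i\pi}{2}+o(1)\qquad(\varepsilon\to 0^{+}),
\end{align*}
while the other integral in (\ref{theta_eq}) tends to a real limit. Writing $\log(\mu Z)=\alpha(\varepsilon)+i\beta(\varepsilon)$ and integrating $\Theta$, we get
\begin{align*}
\alpha(\varepsilon)\sim\frac{b}{2\pi}\,\varepsilon\log\frac{1}{\varepsilon},\qquad\beta(\varepsilon)\sim\frac{b}{2}\,\varepsilon\qquad(\varepsilon\to 0^{+}),
\end{align*}
and $\alpha(\varepsilon)\geqslant\frac{1}{2}\log(1+\varepsilon)$ for all $\varepsilon>0$. Using $W=(Z/\theta)^{1/2}$ and writing $N=n-1/2$, formula (\ref{coeff_eq}) becomes
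\begin{align*}
(1-t)(2n-1)^{2}h_{n}(t)=\frac{4\mu^{N}}{\pi}\int_{0}^{\infty}e^{-N\alpha(\varepsilon)}\sin(N\beta(\varepsilon))\frac{d\varepsilon}{(1+\varepsilon)^{3/2}}.
\end{align*}
The range $\varepsilon\geqslant N^{-1/2}$ contributes $O(e^{-\sqrt{N}/4})$ to the integral. On the remaining range substitute $\varepsilon=2\pi\lambda/(bN\log N)$. For fixed $\lambda$ we have $N\alpha\to\lambda$ and $(\log N)\sin(N\beta)\to\pi\lambda$. For large $N$ we have $N\alpha\geqslant\lambda/3$ and $(\log N)|\sin(N\beta)|\leqslant 4\lambda$ throughout the range. By dominated convergence the integral is asymptotic to $2\pi^{2}/(bN\log^{2}N)$, which proves the first case.

Now suppose $t>1$ and put $a=(t-1)^{2}/t$. The Catalan equation gives $\kappa_{t}(\xi)\kappa_{1/t}(\xi)=1+a\xi$. Since $\log C(\xi)=\sum_{k}\binom{2k-1}{k}\xi^{k}/k$, we obtain the duality
\begin{align*}
W_{t}(\theta)\,W_{1/t}(\theta)=C(-a\theta).
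\end{align*}
Define $\phi$ by $C(-a\theta)=1-a\phi$, so that $\theta=\phi/(1-a\phi)^{2}$. The relation $z=Z_{t}(\theta)$ becomes
\begin{align*}
\phi=z\,\Psi(\phi),\qquad\Psi(\phi)=W_{1/t}\left(\frac{\phi}{(1-a\phi)^{2}}\right)^{2}.
\end{align*}
As $1/t<1$, the series $\Psi$ has positive coefficients. Its radius of convergence is the value $\phi<1/a$ at which $\theta=1/16$, and $\phi\Psi'/\Psi\to\infty$ there by (\ref{theta_eq}). The singular inversion theorem \cite[Theorem VI.6]{FS} therefore applies: $\phi(z)$ has a unique dominant singularity, of square root type, at $z=\max\phi/\Psi(\phi)=1/\mu(t)$, and its value there lies strictly inside the disk of convergence of $\Psi$. At that value $W_{t}=(1-a\phi)/\sqrt{\Psi(\phi)}$ is an analytic function of $\phi$ with negative derivative. So $[z^{n}]W_{t}(\theta(z))$ is asymptotic to a negative multiple of $\mu(t)^{n}n^{-3/2}$, and (\ref{main_eq}) completes the proof.
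\end{proof}

We record three consequences for the unweighted classes. Let $\mathsf{G}=\sum_{k\geqslant 0}(-1)^{k}/(2k+1)^{2}$ be Catalan's constant.

\begin{corollary}
The number of 1-terminal chordal diagrams of size $n$ is asymptotic to
\begin{align*}
\pi e^{-2\mathsf{G}/\pi}\,\frac{\big(4e^{4\mathsf{G}/\pi}\big)^{n}}{n^{3}\log^{2}n},\qquad 4e^{4\mathsf{G}/\pi}\approx 12.84,
\end{align*}
and their generating function is not D-finite.
\end{corollary}
\begin{proof}
Every component of a diagram has a terminal chord, so these diagrams are connected and are counted by $h_{n}(0)$. The estimate follows from (\ref{mu_eq}) and $\int_{0}^{\pi/4}\log\cos\psi\,d\psi=\mathsf{G}/2-(\pi/4)\log 2$. With $\rho=1/\mu(0)$, it implies that $H''(\rho)-H''(z)$ is asymptotic to a positive multiple of $1/|\log(\rho-z)|$ as $z\to\rho^{-}$. As in \cite{BMC}, this rules out D-finiteness, since the expansion of a D-finite function at a singularity involves only nonnegative integer powers of the logarithm \cite{FGS}.
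\end{proof}

\begin{corollary}
\label{lln_cor}
If $D$ is a uniformly random connected chordal diagram of size $n$, then $\tau(D)/n\to 1/2-1/\pi$ in probability.
\end{corollary}
\begin{proof}
By (\ref{integral_eq}), as $t\to 1$ we have $\log Z_{t}(\theta)=\log\theta-(t-1)m(\theta)+O((t-1)^{2})$ uniformly on $(0,1/16]$, where
\begin{align*}
m(\theta)=\frac{1}{\pi}\int_{0}^{\pi/2}\Big(1-\sqrt{1-16\theta\sin^{2}\psi}\Big)d\psi=2\sum_{n\geqslant 1}(2n-1)C_{n-1}^{2}\theta^{n}.
\end{align*}
The maximizer of $Z_{t}$ tends to $1/16$, so $\log\mu(t)$ is differentiable at $t=1$ with derivative $m(1/16)=1/2-1/\pi$. Since $\frac{1}{n}\log\mathbb{E}\,t^{\tau(D)}\to\log(\mu(t)/16)$, Markov's inequality with $t$ slightly above and slightly below $1$ gives the result.
\end{proof}

For comparison, the mean number of terminal chords in an unrestricted connected diagram is only logarithmic in $n$ \cite{CY}.

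\begin{corollary}
The number $d_{n}$ of all chordal diagrams of size $n$ satisfies $d_{n}^{1/n}\to(3+4/\pi)^{2}$, and $\sum_{n}d_{n}z^{n}$ is not D-finite.
\end{corollary}
\begin{proof}
Put $t=1$ and $F(z)=\sum_{n\geqslant 0}d_{n}z^{n}$. A nonempty chordal diagram consists of the component of its first chord with an arbitrary chordal diagram inserted after each endpoint, so $F=1+H(zF^{2})$. Thus $w=zF^{2}$ is the inverse of $z=w/(1+H(w))^{2}$. The latter function has positive derivative on $[0,1/16]$, because $2wH'-H=m(w)/2<1$ there. Hence $F$ is analytic on $[0,\rho)$, where $1/\rho=16(1+H(1/16))^{2}$, and it is singular at $\rho$ because $H$ is singular at $1/16$. By Pringsheim's theorem $\rho$ is its radius of convergence.

Gauss's sum $\sum_{n}\binom{1/2}{n}^{2}=4/\pi$ says that $1+4H(1/16)=4/\pi$, so $1/\rho=(3+4/\pi)^{2}$. The limit exists since $d_{n+n'}\geqslant d_{n}d_{n'}$. Finally, the singularities of a D-finite series with rational coefficients are algebraic numbers, and $\rho$ is transcendental.
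\end{proof}

\section{Triangle-free and bipartite diagrams}
\label{other_sec}

We turn to the other three conjectures. Divide the points of a diagram of size $n$ into $n$ \emph{blocks}, each consisting of a source and the maximal run of sinks following it. These are essentially the source-sink groups of \cite{Nab}.

\begin{lemma}
\label{block_lem}
A nonempty diagram is 1-terminal if and only if {\em (a)} no block other than the last contains both ends of a chord, and {\em (b)} the last source is matched to the last point.
\end{lemma}
\begin{proof}
A chord contained in a block covers no source, so it is terminal. This applies in particular to the chord of the last source. The chord of the last point is also terminal, so (a) and (b) are necessary. Conversely, assume (b) and let $c$ be a terminal chord not containing the last point. The last source preceding the sink of $c$ belongs to a chord that is equal to $c$ or nested under it. That chord is contained in a block, and by (b) this is not the last block. So (a) fails.
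\end{proof}

We use two known succession rules on pairs of positive integers:
\begin{align}
\label{baxter_eq}
(h,k)&\ \to\ (1,k+1),\ldots,(h,k+1),\quad(h+1,1),\ldots,(h+1,k),\\
\label{semi_eq}
(h,k)&\ \to\ (1,k+1),\ldots,(h,k+1),\quad(h+k,1),(h+k-1,2),\ldots,(h+1,k).
\end{align}
The number of walks of length $m$ starting from $(1,1)$ is the number of Baxter permutations of length $m+1$ for the first rule \cite{BM}, and the number of semi-Baxter permutations of length $m+1$ for the second \cite[Proposition 3]{BGRR}.

\subsection{Triangle-free diagrams}

We recall the growth diagram form of the bijection between chord diagrams and oscillating tableaux \cite{CDDSY,Kratt}. For $0\leqslant i\leqslant j\leqslant 2n$, the chords with source at most $i$ and sink greater than $j$ define a permutation. Let $\lambda(i,j)$ be its Robinson--Schensted shape, oriented so that the first row measures the largest nesting and the first column the largest clique. The map $D\mapsto(\lambda(i,i))_{0\leqslant i\leqslant 2n}$ is a bijection onto the sequences of partitions that begin and end with $\emptyset$ and add or remove one box at each step. Boxes are added at sources and removed at sinks, and $D$ is triangle-free exactly when all the partitions have at most two rows.

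Suppose that a source $i$ and a sink $j$ lie in the same block and that the chord of $i$ does not end before $j$. Then $\lambda(i-1,j-1)$ and $\lambda(i,j)$ arise from $\lambda(i,j-1)$ by removing one box, from rows $\nu$ and $\nu'$ respectively. Fomin's local rules state that $(i,j)$ is a chord if and only if $\nu=\nu'=1$. Otherwise $\lambda(i-1,j)$ arises from $\lambda(i,j)$ by removing a box from row $\nu$ if $\nu\neq\nu'$, and from row $\nu-1$ if $\nu=\nu'$. It follows that a block whose source adds a box in row $\nu$ contains a whole chord if and only if the rows of its sinks contain $\nu,\nu-1,\ldots,1$ as a subsequence. The chord then ends at the first sink that completes such a subsequence.

\begin{theorem}
For $n\geqslant 2$, the 1-terminal triangle-free diagrams of size $n$ are equinumerous with the semi-Baxter permutations of length $n-1$.
\end{theorem}
\begin{proof}
With two rows, a block containing no whole chord is of one of two kinds. Either it adds a box in row 1 and then removes boxes only from row 2, or it adds a box in row 2, removes some from row 1, and then removes some from row 2. So each of the first $n-1$ blocks is a step from a partition $\lambda=(\lambda_{1},\lambda_{2})$ to a partition $\lambda'$ with
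\begin{align}
\label{step_eq}
\lambda_{1}'=\lambda_{1}+1,\ \ 0\leqslant\lambda_{2}'\leqslant\lambda_{2}\qquad\textrm{or}\qquad\lambda_{2}<\lambda_{1}'\leqslant\lambda_{1},\ \ 0\leqslant\lambda_{2}'\leqslant\lambda_{2}+1.
\end{align}
Under condition (b) of Lemma~\ref{block_lem} the last chord crosses every chord covering its source, so the partition before the last block has one row. Given this, exactly one last block satisfies (b): its source is in row 2 and its sinks are in rows $1,\ldots,1,2,1$. A partition $\lambda$ has $\lambda_{1}-\lambda_{2}+1$ successors with one row. So the number of diagrams is the sum of $\lambda_{1}-\lambda_{2}+1$ over the endpoints $\lambda$ of the walks of length $n-2$ from $\emptyset$ with steps (\ref{step_eq}).

We encode these walks by polynomials in $a$ and $b$. Put $\alpha=1+a$, $\beta=1+b$, and
\begin{align*}
\chi_{\lambda}=\alpha^{\lambda_{1}+1}\beta^{\lambda_{2}}-\alpha^{\lambda_{2}}\beta^{\lambda_{1}+1},\qquad\Omega=\frac{(1+a)(1+b)(1+a+b)}{ab}.
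\end{align*}
With $p=\lambda_{1}+1$ and $q=\lambda_{2}$, summing over the steps (\ref{step_eq}) gives
\begin{align*}
\sum_{\lambda\to\lambda'}\alpha^{\lambda_{1}'+1}\beta^{\lambda_{2}'}=\alpha^{p+1}\frac{\beta^{q+1}-1}{b}+\frac{\alpha^{p+1}-1}{a}\cdot\frac{\beta^{q+2}-1}{b}-\frac{\alpha^{q+2}-1}{a}\cdot\frac{\beta^{q+2}-1}{b}.
\end{align*}
The last term is symmetric in $a$ and $b$. The first two form the polynomial part of $\Omega\,\alpha^{p}\beta^{q}$, since $\Omega=\alpha\beta/b+\alpha\beta^{2}/(ab)$. Hence the sum $R_{m}$ of $\chi_{\lambda}$ over the endpoints of the walks of length $m$ is an antisymmetric polynomial satisfying
\begin{align*}
R_{0}=a-b,\qquad R_{m+1}=[a^{\geqslant}b^{\geqslant}]\,\Omega R_{m},
\end{align*}
and the number of diagrams is $[a^{1}b^{0}]R_{n-2}$.

The same polynomials govern rule (\ref{semi_eq}). Put $\bar\alpha=1+1/a$ and $\bar\beta=1+1/b$, and define
\begin{align*}
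\zeta_{h,k}=a^{-1}\bar\alpha^{h+k-2}\bar\beta^{k-1},\qquad N_{m}(h,k)=[a^{0}b^{0}]\,R_{m}\zeta_{h,k}.
\end{align*}
The sum of $\zeta$ over the successors of $(h,k)$ under (\ref{semi_eq}) is
\begin{align*}
(\bar\alpha^{h+k}-\bar\alpha^{k})\bar\beta^{k}+a^{-1}\bar\alpha^{h+k-1}\,b\,(\bar\beta^{k}-1)=\Omega\,\zeta_{h,k}-(\bar\alpha\bar\beta)^{k}-b\,a^{-1}\bar\alpha^{h+k-1}.
\end{align*}
Multiply by $R_{m}$ and take the constant term. The second term on the right contributes nothing by antisymmetry, and the third contributes nothing because $bR_{m}$ has only positive powers of $b$. The first contributes $N_{m+1}(h,k)$, because $\zeta_{h,k}$ is a polynomial in $1/a$ and $1/b$. Since $N_{0}(h,k)=1$, it follows by induction that $N_{m}(h,k)$ counts the walks of length $m$ from $(h,k)$. The theorem follows from $N_{n-2}(1,1)=[a^{1}b^{0}]R_{n-2}$.
\end{proof}

\subsection{Bipartite diagrams}

A \emph{colored diagram} has red and blue chords, with no two chords of the same color crossing. It is determined by recording the color of each point and whether it is a source or a sink. Colored diagrams are thus shuffles of two Dyck words, and there are $C_{n}C_{n+1}$ of size $n$ \cite{Mullin,Tutte}.

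\begin{theorem}
For $n\geqslant 2$, the 1-terminal bipartite diagrams of size $n$ are equinumerous with the Baxter permutations of length $n-1$. The connected bipartite diagrams of size $n$ are equinumerous with the 3-edge-connected rooted cubic maps with $2n$ vertices and a distinguished Hamiltonian cycle, as counted by \cite[A000264]{OEIS}.
\end{theorem}
\begin{proof}
A 1-terminal bipartite diagram is connected, so it has a unique coloring in which the last source is blue. Condition (a) of Lemma~\ref{block_lem} says that, in each of the first $n-1$ blocks, no sink has the color of the source. Let $h-1$ and $k-1$ be the numbers of red and blue chords open between two blocks. Then these $n-1$ blocks describe a walk from $(1,1)$ following (\ref{baxter_eq}). Condition (b) says that this walk ends with $k=1$, and it then determines the last block. Every pair has exactly one successor with $k=1$, so the diagrams correspond to arbitrary walks of length $n-2$.

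For the second statement, let $F(z)$ count connected bipartite diagrams and let $M(z)=\sum_{n\geqslant 0}C_{n}C_{n+1}z^{n}$. The component of the first chord of a colored diagram has two colorings, and an arbitrary colored diagram follows each of its endpoints. So $M=1+2F(zM^{2})$. This equation determines $F$, and it is the known equation for the maps in question \cite{Tutte}, \cite[A000264]{OEIS}.
\end{proof}

Both statements can be seen on planar maps. Drawing the red chords inside a circle and the blue chords outside gives the Hamiltonian cubic map. Under Mullin's encoding of maps with a spanning tree \cite{Mullin}, terminal chords correspond, up to reflection, to the active edges of Bernardi \cite{Bernardi}. This makes the agreement between Theorem~\ref{asym_thm} and the phase diagram in \cite{BMC} more suggestive, since the parameter there is also a weight on active edges. Our proof of Theorem~\ref{main_thm} relies on cancellation and does not explain this agreement, so we close with the following.

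\begin{question}
Is there a bijection from connected chordal diagrams of size $n$ to pairs of Catalan objects of size $n-1$, viewed as planar maps with a spanning tree, that sends the number of terminal chords to an activity statistic?
\end{question}

\end{document}
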